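\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Excited Dressed States with Spin-Orbit Coupling and No Two-Body Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that interacting bosons in an excited dressed band with spin-orbit coupling (SOC) can be exactly free of two-body decay. For generic Raman- or Rashba-type SOC, any number of levels and any zero-range interaction, we find the necessary and sufficient condition: the bands must have a particle-hole symmetry, and the interaction must map the incoming pair onto the pair state that this symmetry singles out. Without the symmetry, the decay rate has an optimal lower bound set by the elastic scattering length. For spin-1 atoms at Raman resonance the condition reads $a_0=-a_2/2$. It holds for any Raman coupling and to all orders in the scattering lengths, and the repulsive condensate then has a real Bogoliubov spectrum at every density.
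\end{abstract}

\maketitle

Optical dressing has become a standard source of synthetic gauge fields and spin-orbit coupling (SOC) for ultracold atoms~\cite{Lin,Dalibard}. Many schemes place the atoms above the lowest dressed band, from where collisions let them fall~\cite{Spielman,Williams,Kubala}. Zhang \textit{et al.}~\cite{Zhang} identified a trap-induced and a collisional route for this decay. They calculated the collisional rate for a spin-independent interaction of any strength and confirmed it with $^{87}$Rb. Their remedies for it, a lower density or a smaller scattering length, also weaken the interaction that one wants to study. Without SOC, loss can be reduced by interference~\cite{Yurovsky}, and a single exit channel can be cancelled exactly by a Fano resonance~\cite{Jie}. With SOC, however, the exit channels form a continuum whose spin states vary with momentum.

In this work, we show that this whole continuum can be cancelled at a nonzero elastic scattering length, and we determine when. We first obtain the smallest decay rate that any zero-range interaction can give. We then find all pair states that are decoupled from the open channels, which yields a necessary and sufficient criterion for stability. Finally, we solve the criterion for the three-level Hamiltonian of Ref.~\cite{Zhang} and show that the protection extends to the condensate.

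The criterion fails for two-level atoms, for the top band, and for spin-independent interactions. It singles out the central band of an odd number of levels. To our knowledge, neither the criterion nor an interacting example that meets it has been given before.

\textit{The collisional decay. }We set $\hbar=1$ and consider bosons with $N$ internal levels and Hamiltonian $\mathbf{k}^2/2m+M(\mathbf{k})$. The Hermitian matrix $M$ is linear in $k_x$ and, for now, independent of $k_y$ and $k_z$. Both atoms enter with momentum $\mathbf{k}_0$ in an eigenstate $u$ of $M(\mathbf{k}_0)$. Measuring $M$ from this eigenvalue, we write it as
\begin{equation}
M_q=Z+qB,\qquad Zu=0,
\end{equation}
with $q=k_x-k_{0x}$. Its eigenvalues are $\lambda_1(q)\le\dots\le\lambda_N(q)$, with projectors $\Pi_i(q)$. The state is excited, so $\lambda_s(0)=0$ for some $s\ge2$. A pair with relative momentum $\mathbf{q}=(q,\mathbf{q}_\perp)$ has the free Hamiltonian
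\begin{equation}
h(\mathbf{q})=\mathbf{q}^2/m+M_q\otimes1+1\otimes M_{-q}.
\end{equation}

The interaction is specified by a Hermitian matrix $A$ of $s$-wave scattering lengths, acting on the symmetric two-atom spin states. The amplitude for scattering into a channel is minus the overlap of that channel with the vector $|\phi\rangle$ that solves
\begin{gather}
(1+AG)|\phi\rangle=A|uu\rangle,\label{LS}\\
G=\frac{4\pi}{m}\int\!\frac{d^3q}{(2\pi)^3}\left[\frac{1}{h(\mathbf{q})-i0}-\frac{m}{\mathbf{q}^2}\right].\label{G}
\end{gather}
This is the zero-range solution of Ref.~\cite{Zhang}, with the number $a$ replaced by $A$~\cite{noteG}. The elastic scattering length of the dressed atoms is $a_{\rm eff}=\langle uu|\phi\rangle$. The decay rate at density $n$ is $nK$, with~\cite{noteK}
\begin{equation}
K=\frac{16\pi}{m}\langle\phi|J|\phi\rangle,\qquad J=\frac{G-G^\dagger}{2i}.\label{K}
\end{equation}
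Integration over $\mathbf{q}_\perp$ gives
\begin{equation}
J=\frac12\sum_{i,j}\int dq\,\theta[-e_{ij}(q)]\,\Pi_i(q)\otimes\Pi_j(-q),\label{J}
\end{equation}
where $e_{ij}(q)=q^2/m+\lambda_i(q)+\lambda_j(-q)$. The channel $(i,j)$ is open where $e_{ij}<0$.

Put $|\chi\rangle=|uu\rangle-G|\phi\rangle$, so that Eq.~(\ref{LS}) reads $|\phi\rangle=A|\chi\rangle$. Then $\langle\chi|\phi\rangle$ is real, which is equivalent to the optical theorem
\begin{equation}
-\mathrm{Im}\,a_{\rm eff}=\langle\phi|J|\phi\rangle.\label{opt}
\end{equation}
Let $\kappa\ge0$ be the minimum of $\langle\phi|J|\phi\rangle$ over all symmetric vectors with $\langle uu|\phi\rangle=1$. It depends only on the single-atom Hamiltonian and the incoming state. For every interaction,
\begin{equation}
K\ge\frac{16\pi}{m}\,\kappa\,|a_{\rm eff}|^2.\label{bound}
\end{equation}

The constant in Eq.~(\ref{bound}) is the best possible over Hermitian $A$. To see this, take a minimizer $\phi_*$ and any $z\neq0$ with $-\mathrm{Im}\,z=\kappa|z|^2$. Then $\phi=z\phi_*$ obeys Eq.~(\ref{opt}), so $\langle\chi|\phi\rangle$ is real. Hence a Hermitian $A$ with $A\chi=\phi$ exists unless $\chi=0$, which happens for at most one $z$. This $A$ gives $a_{\rm eff}=z$ and equality in Eq.~(\ref{bound}). It remains to decide when $\kappa=0$.

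\textit{The dark pair states. }We call $\phi$ dark if $J\phi=0$. Thus $K=0$ exactly when the solution of Eq.~(\ref{LS}) is dark. We regard pair states as symmetric $N\times N$ matrices, on which $X\otimes Y$ acts as $\phi\mapsto X\phi Y^T$.

Some hypothesis on $M$ is needed, since a band that is not coupled to the lower ones can be stable for a trivial reason. We call the SOC \textit{regular} in either of two cases.

(R1) $N=3$, the matrices $Z$ and $B$ have no common eigenvector, and neither $B$ nor any $M_q$ with real $q$ has a degenerate eigenvalue.

(R2) $N\ge2$, and the polynomial $D(q)=\prod_{i<j}[\lambda_i(q)-\lambda_j(q)]^2$ has $N(N-1)$ distinct complex zeros.

Case (R1) includes every three-level Raman ladder with nonzero couplings and distinct momentum kicks. Case (R2) holds for generic $Z$ and $B$~\cite{Shapiro}, and for all two-level systems with $[Z,B]\ne0$.

In case (R2), $B$ is nondegenerate because $D$ has full degree. The bands do not cross, because $D\ge0$ on the real axis and a real zero would be multiple. Continuation around a zero of $D$ exchanges two bands. These exchanges act transitively. Indeed, if they preserved a proper subset $I$ of the bands, then $\prod_{i\in I,j\notin I}(\lambda_i-\lambda_j)$ would be a nonconstant polynomial whose square divides $D$. A transitive group generated by transpositions is the full symmetric group, so loops in the complex $q$ plane realize every permutation of the bands. In both cases, $Z$ and $B$ have no common proper invariant subspace.

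We now prove the following statement. \textit{For regular SOC and $s\ge2$, a nonzero dark state is unique up to a factor, is a multiple of a unitary matrix, and obeys}
\begin{equation}
M_q\phi+\phi M_{-q}^T=d\,\phi\quad\text{for all }q,\label{inter}
\end{equation}
\textit{with $d=2\,\mathrm{tr}Z/N$.} The proof has three steps.

First, we show that $\phi$ pairs each band with exactly one partner. The blocks
\begin{equation}
\phi_{ij}(q)=\Pi_i(q)\,\phi\,\Pi_j(-q)^T
\end{equation}
are analytic on the real axis and sum to $\phi$. Let $W$ be the set of pairs $(i,j)$ for which $\phi_{ij}$ is not identically zero, and let $W_i=\{j:(i,j)\in W\}$ be its rows. The set $W$ is symmetric because $\phi=\phi^T$. Since $\lambda_1(0)<0$ and $\lambda_2(0)\le0$, the channels $(1,1)$ and $(1,2)$ are open near $q=0$. By Eq.~(\ref{J}) and analyticity,
\begin{equation}
1,2\notin W_1.\label{row}
\end{equation}
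Now continue the blocks along a loop that avoids the zeros of $D(q)D(-q)$. The loop permutes the first index by some $\sigma$ and the second by some $\tau$. Vanishing blocks stay zero, so $W_{\sigma(i)}=\tau(W_i)$.

In case (R2) every $\sigma$ occurs, so all rows have the same size $\ell$. Equation~(\ref{row}) and $\phi\ne0$ give $1\le\ell\le N-2$, which already excludes $N=2$. Every $\tau$ occurs too, so each $\ell$-element subset is a row. Hence $\binom{N}{\ell}\le N$, which forces $\ell=1$, and all $N$ one-element subsets appear. Thus $W$ is the graph of a permutation.

In case (R1) some loop carries band 1 into band 3. Otherwise one of these two bands would be fixed by all loops. Its eigenvalue would be entire and of linear growth, hence linear in $q$. This is impossible, because an outer band has different slopes as $q\to\pm\infty$. So $W_1$ and $W_3$ have equal size. With Eq.~(\ref{row}) and the symmetry of $W$, this leaves three possibilities: $\{(2,2)\}$, $\{(1,3),(3,1)\}$, and their union. In the first two, the fixed range of $\phi$ equals that of $\Pi_2(q)$ or of $1-\Pi_2(q)$ on an interval of $q$. Then $Z$ and $B$ would share an eigenvector. So again $W$ is the graph of a permutation.

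Call this permutation $\rho$. It follows that $\phi$ is invertible, and that
\begin{equation}
M'_q\equiv\phi M_{-q}^T\phi^{-1}=\sum_i\lambda_{\rho(i)}(-q)\,\Pi_i(q)\label{Mp}
\end{equation}
for real $q$. Hence $[M'_q,M_q]=0$, and this polynomial identity holds for complex $q$ as well.

Second, we show that this commuting partner is trivial~\cite{noteY}. All eigenspaces of $M_q$ are one-dimensional, even for complex $q$. In case (R2) we need only check the zeros of $D$. There two eigenvalues split as a square root, so $\partial_q\det(M_q-\lambda)\ne0$ at the double root. Some cofactor is therefore nonzero, and $M_q-\lambda$ has rank $N-1$. In case (R1), suppose that $M_q-\lambda=xy^\dagger$ for some nonreal $q$ and vectors $x,y$. A vector orthogonal to $x$ and $y$ is annihilated by $M_q-\lambda$ and by its adjoint. Subtracting the two equations shows that it is an eigenvector of $B$, and then of $Z$, which is excluded.

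For a matrix with one-dimensional eigenspaces, the powers $0,\dots,N-1$ form a basis of its commutant. Therefore
\begin{equation}
M'_q=\sum_{j=0}^{N-1}c_j(q)\,M_q^{\,j},
\end{equation}
and by Cramer's rule the $c_j$ are rational functions without poles. Divide by $q$ and let $q\to\infty$. Since $B$ is nondegenerate, each $q^{j-1}c_j(q)$ stays bounded. Thus $c_j=0$ for $j\ge2$, and $M'_q=cM_q+d+d'q$ with constants $c,d,d'$. They are real by Eq.~(\ref{Mp}).

Third, we fix the constants. At $q=0$ the map $\lambda\mapsto c\lambda+d$ permutes the eigenvalues of $Z$, so $c=\pm1$. If $c=1$, then $d=0$ and $\rho(1)=1$, contrary to Eq.~(\ref{row}). Hence
\begin{equation}
M_q\phi+\phi M_{-q}^T=(d+d'q)\phi.
\end{equation}
Transposing this equation and reversing $q$ gives $d'=0$. The trace of $M_q+M'_q=d$ gives the value of $d$. Finally, if $\phi$ and $\phi'$ both obey Eq.~(\ref{inter}), then $\phi'\phi^\dagger$ commutes with $Z$ and $B$. By Schur's lemma it is a multiple of the identity. This gives unitarity and uniqueness, and completes the proof.

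\textit{The stability criterion. }Equation~(\ref{inter}) says that $h(\mathbf{q})\phi=(\mathbf{q}^2/m+d)\phi$. Since $h(0)|uu\rangle=0$, a nonzero overlap with $|uu\rangle$ requires $d=0$. We are thus led to ask for a symmetric unitary matrix $\Phi$ with
\begin{equation}
M_q\Phi+\Phi M_{-q}^T=0\quad\text{for all }q.\label{PH}
\end{equation}
This is a particle-hole symmetry of the bands about the occupied state~\cite{notefit}. If it holds, the integrand of Eq.~(\ref{G}) annihilates $\Phi$. Hence $G\Phi=0$ and $J\Phi=0$. Also, $\Phi u^*$ is a unit null vector of $Z$, so we may choose the phase such that $\langle uu|\Phi\rangle=1$. Finally, $\phi=\alpha\Phi$ solves Eq.~(\ref{LS}) exactly when
\begin{equation}
A|uu\rangle=\alpha|\Phi\rangle.\label{match}
\end{equation}

Together these facts prove our main result. \textit{For an excited state with regular SOC, $\kappa=0$ if and only if Eq.~(\ref{PH}) has a symmetric unitary solution. The atoms have $K=0$ and $a_{\rm eff}\ne0$ if and only if, in addition, Eq.~(\ref{match}) holds with $\alpha\ne0$. In that case $a_{\rm eff}=\alpha$.}

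Equation~(\ref{PH}) makes the spectrum of $Z$ symmetric about its simple eigenvalue zero. So $N$ must be odd, and $u$ must lie in the central band. For every other excited band, Eq.~(\ref{bound}) holds with $\kappa>0$. In the bare basis, where $B$ is diagonal, Eq.~(\ref{PH}) forces $\Phi$ to be diagonal and the diagonal of $Z$ to vanish. All bare levels must therefore be resonant at $\mathbf{k}_0$.

A spin-independent interaction, $A=a\neq0$, always gives $K>0$. Otherwise $\phi$ would be dark and nonzero, and by Eq.~(\ref{inter}) it would be an eigenvector of $G$. Equation~(\ref{LS}) would then make the rank-one matrix $a\,uu^T$ a multiple of the invertible matrix $\phi$.

The sufficiency of Eqs.~(\ref{PH}) and (\ref{match}) for $K=0$ uses neither regularity nor the one-dimensional form of the SOC. Necessity extends to Rashba-type SOC, where $M$ is linear in $k_x$ and $k_y$, provided that $G$ is finite and $M$ is regular along one line through $\mathbf{k}_0$ in that plane. In this case $J$ is again an integral of the open-channel projectors with a positive weight. Regularity is an open condition, so Eq.~(\ref{inter}) holds along two nonparallel lines. By linearity it holds in the whole plane.

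\textit{The spin-1 gas. }The three-level Hamiltonian of Ref.~\cite{Zhang} has Raman couplings $\Omega/2$ between neighboring levels. Its diagonal entries along $x$ are
\begin{gather}
\frac{(k_x+2k_r)^2}{2m}-\frac{\delta}{2},\qquad\frac{k_x^2}{2m}+\frac{\delta}{2},\nonumber\\
\frac{(k_x-2k_r)^2}{2m}+\frac{3\delta}{2}+\epsilon .
\end{gather}
Here $\delta$ is the detuning and $\epsilon$ the quadratic Zeeman shift. We write $E_r=k_r^2/2m$ and $v=2k_r/m$. For $\Omega\ne0$ this system satisfies (R1), so the criterion covers all of its parameters. The three levels are resonant only when
\begin{equation}
\epsilon=-8E_r,\qquad\delta=4E_r+vk_{0x}.\label{res}
\end{equation}
Labeling the levels $1,0,-1$ in the order listed, we then have
\begin{equation}
M_q=\frac{\Omega}{\sqrt2}F_x+vqF_z,\label{M1}
\end{equation}
with eigenvalues $0$ and $\pm\Delta_q$, where $\Delta_q=(\Omega^2/2+v^2q^2)^{1/2}$. We take $\mathbf{k}_0=0$, the minimum of the middle band. Equation~(\ref{PH}) is solved by
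\begin{equation}
|\Phi\rangle=|1,1\rangle-|0,0\rangle+|{-1},{-1}\rangle,
\end{equation}
and $u=(|1\rangle-|{-1}\rangle)/\sqrt2$. The reason is simple. Two atoms in the same bare level with opposite momenta have opposite SOC shifts, and the alternating signs cancel the Raman amplitudes out of $\Phi$.

A rotationally invariant interaction is $A=a_0Q_0+a_2Q_2$, where $Q_S$ projects on total spin $S$. The singlet is $(|\Phi\rangle-2|uu\rangle)/\sqrt3$, so $Q_0|uu\rangle=(2|uu\rangle-|\Phi\rangle)/3$ and
\begin{equation}
A|uu\rangle=\frac{a_2+2a_0}{3}|uu\rangle+\frac{a_2-a_0}{3}|\Phi\rangle.\label{Auu}
\end{equation}
The matrix $1+AG$ is invertible here. A null vector would be dark~\cite{noteG}, hence a multiple of $\Phi$, whereas $(1+AG)\Phi=\Phi$. With $|\xi\rangle=(1+AG)^{-1}|uu\rangle$, Eqs.~(\ref{LS}) and (\ref{K}) give, to all orders,
\begin{equation}
K=\frac{16\pi}{9m}\,(a_2+2a_0)^2\,\langle\xi|J|\xi\rangle.\label{K1}
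\end{equation}
Therefore
\begin{equation}
K=0,\quad a_{\rm eff}=\frac{a_2}{2}\qquad\text{at}\qquad a_0=-\frac{a_2}{2},\label{magic}
\end{equation}
for any $\Omega$ and $k_r$, and $K>0$ at every other ratio. The zero-energy wave function is just $|uu\rangle-(a_2/2r)|\Phi\rangle$, with $r$ the distance between the atoms. It has no outgoing wave, although the channels $(1,1)$, $(1,2)$ and $(2,1)$ are open.

The zero is quadratic in the mistuning. In the Born limit $\xi\simeq uu$ and $a_{\rm eff}\simeq(a_0+2a_2)/3$. Compared with a spin-independent gas of the same $a_{\rm eff}$, the rate is then multiplied by $[(a_2+2a_0)/(2a_2+a_0)]^2$. This factor is below $1/200$ when $a_0/a_2$ is within $10\%$ of $-1/2$.

Rotational invariance is not essential. Suppose that $A$ only conserves the total $F_z$. Then Eq.~(\ref{match}) requires $a_{1,-1}=0$ and $a_{1,1}=a_{-1,-1}=\sqrt2\,a_{\rm ex}$. Here $a_{\rm ex}$ is the element of $A$ between $|0,0\rangle$ and the normalized symmetric state of the levels $1$ and $-1$.

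Equation~(\ref{magic}) also has a version for every integer spin $F$, with $M_q$ as in Eq.~(\ref{M1}) and $F_xu=0$. Represent a pair state by the operator $X$ for which it equals $(X\otimes1)|\text{singlet}\rangle$. Total spin $S$ then corresponds to tensor rank $S$, and the left side of Eq.~(\ref{PH}) becomes $M_qX-XM_{-q}$. This vanishes for $X=R_{\hat x}$, where $R_{\hat n}=e^{i\pi\hat n\cdot\mathbf{F}}$. It still vanishes if a Rashba term $vq_yF_y$ is added.

For $\hat n\perp\hat x$ at azimuth $\vartheta$, the operator $R_{\hat n}$ takes the $F_x$ eigenstate $\mu$ to $-\mu$, with a phase proportional to $e^{2i\mu\vartheta}$. Its average over $\vartheta$ is therefore $\pm|u\rangle\langle u|$, which represents $|uu\rangle$ up to a factor. On the other hand, the rank-$S$ part of $R_{\hat n}$ is a spherical harmonic of degree $S$ in $\hat n$. Its average over this circle is $P_S(0)$ times its value at $\hat x$, with $P_S$ the Legendre polynomial. Hence $Q_S|uu\rangle$ equals $P_S(0)Q_S|\Phi\rangle$ up to a factor independent of $S$. Equation~(\ref{match}) thus holds, and $K=0$, whenever
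\begin{equation}
a_S=a_0/P_S(0),\qquad S=0,2,\dots,2F.
\end{equation}
For $F=2$ this gives $a_0:a_2:a_4=3:-6:8$.

\textit{The trap and the condensate. }Returning to spin 1, we note that the channels $(2,2)$, $(1,3)$ and $(3,1)$ lie exactly at threshold. The two-body result alone therefore does not show that a condensate is stable. We now check this in Bogoliubov theory, at the point given by Eqs.~(\ref{res}) and (\ref{magic}) with $a_2>0$. We allow any trap $V(y,z)$ that is uniform along the SOC direction, as in a waveguide closed into a large ring. Such a trap commutes with $M$, so it causes no trap-induced decay.

In the Cartesian spin basis, $(F_a)_{bc}=-i\varepsilon_{abc}$, $u=e_x$, and $\Phi=R\equiv\mathrm{diag}(1,-1,-1)$. With $g=2\pi a_2/m$, the interaction energy density is $g(|\psi|^4-|\psi\cdot\psi|^2/2)$. The Gross-Pitaevskii equation is
\begin{align}
i\partial_t\psi={}&\left(-\nabla^2/2m+V-\mu_0+\hat M\right)\psi\nonumber\\
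&+g\left[2|\psi|^2\psi-(\psi\cdot\psi)\psi^*\right],
\end{align}
where $\hat M=\Omega F_x/\sqrt2-ivF_z\partial_x$. It is solved by $\psi=f(y,z)\,e_x$, with $f>0$ the ground state of the scalar equation with coupling $g$ and chemical potential $\mu_0$. A fluctuation $\eta$ obeys
\begin{equation}
i\partial_t\eta=(L+\hat M)\eta+gf^2R\,\eta^*,\label{BdG}
\end{equation}
with $L=-\nabla^2/2m+V-\mu_0+2gf^2$.

The operator $\hat M$ commutes with $L$ and $f$, and it satisfies $R\hat M^*R=-\hat M$. Therefore
\begin{equation}
\eta(t)=e^{-i\hat Mt}\,\tilde\eta(t),\label{factor}
\end{equation}
where $\tilde\eta$ solves Eq.~(\ref{BdG}) without $\hat M$. In that equation each of $\tilde\eta_x$, $i\tilde\eta_y$ and $i\tilde\eta_z$ obeys the scalar Bogoliubov equation~\cite{noteint}. Its frequencies $\omega_\nu(q)$ are real because $f$ is a ground state. The full spectrum is
\begin{equation}
\omega_\nu(q),\qquad\omega_\nu(q)\pm\Delta_q,
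\end{equation}
which is real for every density, every $\Omega$ and every such trap. In a uniform gas, $\omega=[\varepsilon_{\mathbf q}(\varepsilon_{\mathbf q}+2gn)]^{1/2}$ with $\varepsilon_{\mathbf q}=\mathbf{q}^2/2m$.

The lower branch has negative energy at small $q$, as expected for an excited state, but it is not amplified. Equation~(\ref{factor}) holds for the field operator too, and $e^{-i\hat Mt}$ commutes with the band projectors. All band populations therefore evolve as if $\hat M$ were absent. Apart from the usual zero-mode diffusion of a polar condensate~\cite{Law}, the Bogoliubov vacuum is stationary. The lower band holds only a constant quantum depletion.

Conversely, take a uniform three-dimensional gas with regular SOC, and suppose that $A|uu\rangle$ is not dark. Then some open channel $(i,j)$ has
\begin{equation}
b=\frac{4\pi}{m}\langle i,q;j,-q|A|uu\rangle\ne0.
\end{equation}
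At $n=0$ the particle frequency $\varepsilon_{\mathbf q}+\lambda_i(q)$ meets the hole frequency $-\varepsilon_{\mathbf q}-\lambda_j(-q)$ at $\mathbf{q}_\perp^2=-me_{ij}(q)$. No other mode is degenerate with them, because the bands do not cross. To first order in $n$, the two frequencies split about their real mean by $\pm(w^2-n^2|b|^2)^{1/2}$. The real mismatch $w$ can be set to zero by a shift of $|\mathbf{q}_\perp|$. The condensate is thus unstable at all small densities, with growth rate $n|b|+O(n^2)$. By Eq.~(\ref{Auu}), $a_0=-a_2/2$ is the only ratio at which the resonant spin-1 gas avoids this instability~\cite{noteM}.

\textit{Discussion on the limits of the protection. }The criterion shows which controls can remove collisional decay and which cannot. For regular SOC with two levels, or in a top band, no choice of scattering lengths beats Eq.~(\ref{bound}). In a central band, resonance of the bare levels and a matched spin-exchange interaction remove the two-body decay while leaving $a_{\rm eff}$ free.

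The required ratio is far from those of $^{87}$Rb and $^{23}$Na, for which $a_0\simeq a_2$. It would have to be tuned, for instance with microwave fields~\cite{Papoular,MW}, and we have not worked out a scheme for a particular species. The shift $\epsilon$ can be set by microwave dressing~\cite{Gerbier}. It should not be simulated by driving the two Raman transitions at very different frequencies, since that averages away the spin exchange~\cite{Mithun}.

The cancellation is exact for zero-range interactions and atoms at $\mathbf{k}_0$. A thermal momentum spread or a trap along $x$ leaves a residual decay, and the latter also restores the trap-induced process of Ref.~\cite{Zhang}. Three-body processes, which lie beyond Bogoliubov theory, and photon scattering are not removed. We have also not classified SOC that is not regular or that acts in all three directions. For those systems, Eqs.~(\ref{PH}) and (\ref{match}) remain sufficient for $K=0$.

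\begin{thebibliography}{99}
\bibitem{Lin} Y.-J. Lin, K. Jim\'enez-Garc\'ia, and I. B. Spielman, Nature \textbf{471}, 83 (2011).
\bibitem{Dalibard} J. Dalibard, F. Gerbier, G. Juzeli\=unas, and P. \"Ohberg, Rev. Mod. Phys. \textbf{83}, 1523 (2011).
\bibitem{Spielman} I. B. Spielman, Phys. Rev. A \textbf{79}, 063613 (2009).
\bibitem{Williams} R. A. Williams \textit{et al.}, Science \textbf{335}, 314 (2012).
\bibitem{Kubala} P. Kubala and M. \L\k{a}cki, arXiv:2502.11341.
\bibitem{Zhang} L. Zhang, J.-Y. Zhang, S.-C. Ji, Z.-D. Du, H. Zhai, Y. Deng, S. Chen, P. Zhang, and J.-W. Pan, arXiv:1208.4941.
\bibitem{Yurovsky} V. A. Yurovsky, arXiv:1509.01264.
\bibitem{Jie} J. Jie, Y. Zhang, and P. Zhang, arXiv:1509.07439.
\bibitem{noteG} The integral for $G$ is taken with a cutoff symmetric under $\mathbf{q}\to-\mathbf{q}$. For SOC along $x$ it is finite, since only logarithmic singularities remain after the $\mathbf{q}_\perp$ integration. We assume that the amplitude is finite, i.e., that Eq.~(\ref{LS}) has a solution. All solutions give the same $K$ and $a_{\rm eff}$. Indeed, if $\phi_0=-AG\phi_0$, then $\langle G\phi_0|\phi_0\rangle$ is real, so $J\phi_0=0$. It follows that $\langle uu|\phi_0\rangle=\langle\chi|\phi_0\rangle+\langle\phi|G|\phi_0\rangle=0$.
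\bibitem{noteK} We keep the normalization of $K$ used in Ref.~\cite{Zhang}, but count all open channels, including any in which both atoms keep their band. The proof of Eq.~(\ref{inter}) uses only channels with a change of band, so the criterion is the same for both definitions.
\bibitem{Shapiro} T. Gr{\o}sfjeld, B. Shapiro, and K. Zarembo, arXiv:1806.08732.
\bibitem{noteY} The link between commuting partners and level crossings is familiar from integrable matrices. See H. K. Owusu, K. Wagh, and E. A. Yuzbashyan, J. Phys. A \textbf{42}, 035206 (2009).
\bibitem{notefit} The same expression with a relative minus sign measures interband pairing in superconductors. See M. H. Fischer, arXiv:1302.1468, and A. Ramires and M. Sigrist, arXiv:1605.03827.
\bibitem{noteint} At $a_0=-a_2/2$ the usual density and spin couplings are equal, $c_0=c_2$. Without SOC, the degeneracy of the three branches then follows from the polar spectrum of T.-L. Ho, Phys. Rev. Lett. \textbf{81}, 742 (1998). At this ratio the one-dimensional gas without SOC is also integrable. See J. Ieda, T. Miyakawa, and M. Wadati, Phys. Rev. Lett. \textbf{93}, 194102 (2004), and J. Cao, Y. Jiang, and Y. Wang, Europhys. Lett. \textbf{79}, 30005 (2007).
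\bibitem{Law} C. K. Law, H. Pu, and N. P. Bigelow, Phys. Rev. Lett. \textbf{81}, 5257 (1998).
\bibitem{noteM} Reference~\cite{Mithun} studies the bands of Eq.~(\ref{M1}) and finds numerically stable middle-band solitons for $^{87}$Rb parameters. That calculation is one-dimensional, so the transverse continuum used here is absent.
\bibitem{Papoular} D. J. Papoular, G. V. Shlyapnikov, and J. Dalibard, arXiv:0909.4633.
\bibitem{MW} \textit{Microwave control of coupling parameters in spinor alkali condensates}, arXiv:1705.01478.
\bibitem{Gerbier} F. Gerbier, A. Widera, S. F\"olling, O. Mandel, and I. Bloch, Phys. Rev. A \textbf{73}, 041602(R) (2006).
\bibitem{Mithun} T. Mithun, A. R. Fritsch, G. N. Koutsokostas, D. J. Frantzeskakis, I. B. Spielman, and P. G. Kevrekidis, arXiv:2212.12966.
\end{thebibliography}

\end{document}
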